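\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zariski differentials and the AR-quiver]{Zariski differentials and the AR-quiver: a counterexample to Martsinkovsky's conjecture}
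\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 13N05, 14J17, 16G70}
\keywords{Auslander module, Zariski differentials, Auslander-Reiten quiver, quasi-homogeneous singularity}

\begin{abstract}
Let $(A,\m)$ be the complete local ring of a normal complex surface singularity. The vertices of the AR (Auslander-Reiten) quiver with an arrow to $A$ are the summands of the maximal Cohen-Macaulay approximation $X(\m)$ of $\m$, known as the Auslander module. Martsinkovsky conjectured in 1990 that $X(\m)$ is isomorphic to the module of Zariski differentials if and only if $A$ is graded. We disprove this conjecture. Every smooth projective curve of genus at least six is the exceptional curve of a non-graded singularity for which the two modules are isomorphic. In these examples the whole component of the AR-quiver containing $A$ consists of twisted symmetric powers of the differentials. We also prove that the conjecture holds for complete intersections.
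\end{abstract}

\maketitle

\section{Introduction}
Let $(A,\m)$ be a complete normal local domain of dimension two, with canonical module $\omega$. Over such a ring the maximal Cohen-Macaulay modules are the reflexive ones. The indecomposable reflexive modules are the vertices of the AR-quiver $\Gamma(A)$, whose arrows record irreducible maps. We write $\Gamma_0(A)$ for the connected component containing $A$. See \cite{Y} for background.

Up to isomorphism there is one non-split extension
\begin{equation}\label{fund}
0 \rt \omega \rt X(\m) \rt \m \rt 0.
\end{equation}
Its middle term is reflexive of rank two and is called the \emph{Auslander module}. Auslander \cite{Au} showed that, over $\CC$, every AR-sequence is obtained from (\ref{fund}) by a tensor product. So it is natural to look for a concrete description of $X(\m)$. The obvious candidate is the other rank two module with determinant $\omega$ that comes with the ring, the module of Zariski differentials.

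The module $X(\m)$ also appears in Puthenpurakal \cite[Sections 4 and 11]{P}, who works over Gorenstein rings. There the ring is attached to its AR-quiver only through the maximal Cohen-Macaulay approximation of $\m$, and in dimension two a count of ranks, starting from this module, determines all of $\Gamma_0(A)$. We replace the comparison of two modules by the problem of lifting elements of $\m$ to differential forms. We use that count of ranks to pass from one module to the whole component.

\begin{s}\label{hyp}
Throughout, $(V,o)$ is the germ of a normal complex surface which is singular at $o$, and $U = V\setminus\{o\}$. Its local ring is $(\Oc,\n)$, and $(A,\m)$ is the completion of $\Oc$. The module of \emph{Zariski differentials} is
\[
Z(A) = (\Omega^1_{V,o}\otimes_{\Oc} A)^{**}.
\]
It depends only on $A$. We call $A$ \emph{graded}, or quasi-homogeneous, if it is the completion at the irrelevant ideal of a finitely generated positively graded $\CC$-algebra.
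\end{s}

The following was proposed in \cite{M}.

\begin{conjecture}[Martsinkovsky]\label{conj}
$Z(A)\cong X(\m)$ if and only if $A$ is graded.
\end{conjecture}

Our results fall into three parts.

\medskip
\textbf{I:} \emph{A counterexample.}

The ``if'' part of the conjecture is known and comes from the Euler vector field; see Corollary \ref{graded}. Martsinkovsky \cite{M} verified the conjecture for quotient singularities and for hypersurfaces $z^n+g(x,y)=0$. Behnke \cite{Be} proved it for minimally elliptic singularities and for rational singularities with reduced fundamental cycle. As far as we know, the general case has remained open. We show that it is false.

\begin{theorem}\label{main}
Let $C$ be a smooth projective complex curve of genus $g\geq 6$. There is a normal surface singularity, whose minimal resolution has exceptional set $C$ with $C^2=-1$, such that
\begin{enumerate}[\rm (1)]
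\item $Z(A)\cong X(\m)$;
\item $A$ is not graded;
\item $\omega$ has infinite order in the class group of $A$.
\end{enumerate}
\end{theorem}

The resolution is obtained by gluing two explicit charts. It carries a vector field which raises the order of vanishing of functions along $C$, and which nevertheless plays the part of the Euler field in (\ref{fund}).

\medskip
\textbf{II:} \emph{The component containing the ring.}

One could try to repair the conjecture by asking that the differentials account for all of $\Gamma_0(A)$, as they do for graded rings not of finite representation type. This fails too. For reflexive modules put $M\boxtimes N=(M\otimes N)^{**}$ and $S_n(M)=(\Sym^n M)^{**}$, and let $\omega^j$ be the $j$-th power of $\omega$ in the class group.

\begin{theorem}\label{component}
Let $A$ be one of the rings in Theorem \ref{main}. The modules
\[
M_{n,j}=S_n(Z(A))\boxtimes\omega^j \qquad (n\geq 0,\ j\in\ZZ)
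\]
are indecomposable and pairwise non-isomorphic, and they are exactly the vertices of $\Gamma_0(A)$. Put $M_{-1,j}=0$. For $(n,j)\neq(0,0)$ the AR-sequence ending at $M_{n,j}$ is
\[
0\rt M_{n,j+1}\rt M_{n+1,j}\oplus M_{n-1,j+1}\rt M_{n,j}\rt 0.
\]
\end{theorem}

\textbf{III:} \emph{Complete intersections.}

The period integral used for Theorem \ref{main} also gives a positive result. It includes all hypersurfaces, and we know of no earlier proof of it.

\begin{theorem}\label{ci}
Let $A$ be as in \ref{hyp}. If $A$ is a complete intersection, then Conjecture \ref{conj} holds for $A$.
\end{theorem}

The rings of Theorem \ref{main} are not Gorenstein. We do not decide the conjecture for Gorenstein rings which are not complete intersections.

Section two collects the facts on reflexive modules that we use and restates the conjecture in terms of vector fields. Section three introduces the period integral. In section four we construct the surface, and in section five we prove Theorem \ref{main}. Section six determines $\Gamma_0(A)$ and proves Theorem \ref{component}. The last section proves Theorem \ref{ci}.

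\begin{remark}
The integral in section three is a Grothendieck residue of the kind attached to vector fields by Bott \cite{Bo}. Changing the gluing of a resolution in order to destroy functions of low order is a familiar device; see \cite{L} and \cite{NN}. The shape of $\Gamma_0(A)$ in Proposition \ref{shape} is not claimed as new. We include a proof because our rings lie outside the setting of \cite[Theorem 11.1]{P}. We also recall that a counterexample to the Zariski-Lipman conjecture, which concerns freeness of $Z(A)$, was announced by OpenAI in 2026. We have not consulted that work, and nothing here depends on it.
\end{remark}

\section{Some preliminaries}
In this section $A$ is as in \ref{hyp}. All modules are finitely generated.

\begin{s}\label{approx}
We have $\Ext^1_A(\m,\omega)\cong\Ext^2_A(\CC,\omega)\cong\CC$, which gives the uniqueness of (\ref{fund}). Since $\omega$ has finite injective dimension, (\ref{fund}) is a maximal Cohen-Macaulay approximation of $\m$ in the sense of \cite{AB}.

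A reflexive module is determined by the vector bundle it defines on the punctured spectrum. The bundle of $X(\m)$ has rank two and determinant $\omega$. As we are in characteristic zero, the Clebsch-Gordan formula applies. With $S_n=S_n(X(\m))$ and $S_{-1}=0$ we get
\begin{equation}\label{CG}
X(\m)^*\cong X(\m)\boxtimes\omega^{-1},\qquad
X(\m)\boxtimes S_n\cong S_{n+1}\oplus(S_{n-1}\boxtimes\omega).
\end{equation}
\end{s}

\begin{s}\label{AR}
Let $M,N$ be indecomposable reflexive modules. We use the following results of Auslander \cite[Section 6]{Au}; see also \cite[Chapter 11]{Y}.
\begin{enumerate}[\rm (a)]
\item If $M\not\cong A$, then (\ref{fund}) induces an AR-sequence
\[
0\rt \omega\boxtimes M\rt X(\m)\boxtimes M\rt M\rt 0.
\]
\item There is an irreducible map $N\rt M$ if and only if $N$ is a summand of $X(\m)\boxtimes M$. This holds also for $M=A$.
\end{enumerate}
The duality $(-)^*$ reverses irreducible maps. So (b) and (\ref{CG}) give:
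\begin{enumerate}[\rm (c)]
\item There is an irreducible map $M\rt N$ if and only if $N$ is a summand of $X(\m)\boxtimes M\boxtimes\omega^{-1}$.
\end{enumerate}
\end{s}

\begin{s}\label{BT}
If the ranks of the modules in some connected component of $\Gamma(A)$ are bounded, then $A$ has only finitely many indecomposable reflexive modules \cite[Theorem 6.2]{Y}. In that case $A$ is said to be of finite representation type.
\end{s}

\begin{s}\label{forms}
Let $\Omega^{[i]}$ be the $\Oc$-module of germs at $o$ of holomorphic $i$-forms on $U$. By normality $\Omega^{[0]}=\Oc$ and $\Omega^{[i]}=(\Omega^i_{V,o})^{**}$. The completions of $\Omega^{[1]}$ and $\Omega^{[2]}$ are $Z(A)$ and $\omega$.

A \emph{vector field} is an element of $\Hom_\Oc(\Omega^{[1]},\Oc)$. Equivalently it is a $\CC$-derivation of $\Oc$, or a germ of a holomorphic vector field on $U$. For a vector field $\delta$ we write $\iota_\delta$ for contraction with $\delta$, and we put
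\[
I(\delta)=\{\eta(\delta)\mid \eta\in\Omega^{[1]}\}.
\]
This is an ideal of $\Oc$.
\end{s}

The next result recognizes $Z(A)$ as the approximation of $\m$.

\begin{proposition}\label{criterion}
$Z(A)\cong X(\m)$ if and only if there is a vector field $\delta$ with $I(\delta)=\n$.
\end{proposition}
\begin{proof}
Suppose $I(\delta)=\n$. After shrinking $V$, the field $\delta$ has no zeros on $U$. So contraction gives an exact sequence of bundles
\[
0\rt\Omega^2_U\rt\Omega^1_U\rt\Oc_U\rt 0.
\]
Taking germs of sections, we obtain an exact sequence
\begin{equation}\label{koszul}
0\rt\Omega^{[2]}\xrightarrow{\iota_\delta}\Omega^{[1]}\xrightarrow{\iota_\delta}\n\rt 0.
\end{equation}
Its completion is an extension of $\m$ by $\omega$. It does not split, because $\m$ has depth one and $Z(A)$ has depth two. Hence $Z(A)\cong X(\m)$.

Conversely, an isomorphism gives a surjection $u\colon Z(A)\rt\m$. The module $\Hom_A(Z(A),\m)$ is the completion of $\Hom_\Oc(\Omega^{[1]},\n)$. So there is $\delta\colon\Omega^{[1]}\rt\n$ congruent to $u$ modulo $\m\Hom_A(Z(A),\m)$. By Nakayama's lemma $\delta$ is surjective.
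\end{proof}

\section{Periods of time forms}
In this section we give a necessary condition for a function to lie in $I(\delta)$. A holomorphic $1$-form $\theta$ is called a \emph{time form} for $\delta$ if $\theta(\delta)=1$.

\begin{lemma}\label{period}
Let $\delta$ be a holomorphic vector field on a smooth complex surface $W$. For $i=0,1$ let $\theta_i$ be a time form on an open set $W_i\subseteq W$. Let $T$ be a $2$-cycle in $W_0\cap W_1$ which is a boundary both in $W_0$ and in $W_1$. Then for every holomorphic $1$-form $\eta$ on $W$,
\[
\int_T\eta(\delta)\,\theta_0\wedge\theta_1=0.
\]
\end{lemma}
\begin{proof}
Put $h=\eta(\delta)$. On $W_0\cap W_1$ the forms $\eta-h\theta_0$ and $\theta_1-\theta_0$ both kill the non-vanishing field $\delta$. Since $\dim W=2$, their wedge product is zero. This says that
\[
h\,\theta_0\wedge\theta_1=\eta\wedge\theta_1-\eta\wedge\theta_0.
\]
The form $\eta\wedge\theta_i$ is a holomorphic $2$-form on $W_i$, so it is closed there. By Stokes' theorem its integral over $T$ vanishes.
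\end{proof}

\begin{s}\label{cycle}
Let $a_0,a_1$ be a system of parameters of $\Oc$. For small general radii put
\[
T(a_0,a_1)=\{|a_0|=\epsilon_0,\ |a_1|=\epsilon_1\}\subseteq U,
\]
oriented by $d\arg a_0\wedge d\arg a_1$. Up to sign it bounds $\{|a_0|=\epsilon_0,\ |a_1|\leq\epsilon_1\}$, which lies in $\{a_0\neq0\}$. In the same way it bounds in $\{a_1\neq 0\}$. These chains shrink to $o$ with the radii. So Lemma \ref{period} applies to any germ $\eta\in\Omega^{[1]}$, with $W_i=\{a_i\neq0\}$.
\end{s}

As a first application we recover the known half of the conjecture.

\begin{corollary}\label{graded}
If $A$ is graded, then $Z(A)\cong X(\m)$.
\end{corollary}
\begin{proof}
Both modules depend only on $A$. So we may take $V=\Spec G$ with $G$ positively graded. Let $\delta$ be the Euler field. For $a\in G$ homogeneous of degree $d$ we have $da(\delta)=d\cdot a$, and hence $\n\subseteq I(\delta)$.

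Choose a homogeneous system of parameters $a_0,a_1$, of degrees $d_0,d_1$. Then $\theta_i=da_i/(d_ia_i)$ is a time form on $\{a_i\neq0\}$. If $e$ is the degree of the finite map $(a_0,a_1)$, then
\[
\int_{T(a_0,a_1)}\theta_0\wedge\theta_1=\frac{(2\pi i)^2e}{d_0d_1}\neq 0.
\]
By Lemma \ref{period}, $1\notin I(\delta)$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Construction of the surface}
In this section $C$ is a smooth projective curve of genus $g\geq6$, and $p\in C$ is not a Weierstrass point. Thus
\begin{equation}\label{gap}
H^0(C,\Oc_C(6p))=\CC.
\end{equation}
Our aim is the following result.

\begin{theorem}\label{surface}
There is a smooth complex surface $Y=Y_0\cup Y_1$ containing $C$, with $Y_0,Y_1$ open, and a holomorphic vector field $\delta$ on $Y$, with the following properties.
\begin{enumerate}[\rm (1)]
\item The conormal bundle of $C$ is $\Oc_C(p)$. In particular $C^2=-1$.
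\item There are time forms $\theta_i$ for $\delta$ on $Y_i\setminus C$. Along $C$, the form $\theta_0$ has a pole of order two and $\theta_1$ has a pole of order three.
\item A holomorphic function defined near $C$ and vanishing on $C$ vanishes there to order at least five.
\item There is no holomorphic $1$-form $\eta$ with $\eta(\delta)=1$ on $Y'\setminus C$, for any neighbourhood $Y'$ of $C$.
\end{enumerate}
\end{theorem}

We first describe the surface and the vector field.

\begin{s}\label{glue}
\emph{The two charts.} Choose a coordinate $\zeta$ centred at $p$, identifying a neighbourhood of $p$ with the disc $|\zeta|<3$. Put $C_0=C\setminus\{|\zeta|\leq1\}$. The first chart $Y_0$ is a neighbourhood of $C_0\times\{0\}$ in $C_0\times\CC$, and $y$ denotes the coordinate on $\CC$. The second chart $Y_1$ is a neighbourhood of $\{|x|<2,\ t=0\}$ in $\CC^2$, with coordinates $(x,t)$.

Near the closed annulus $\{1\leq|x|\leq2,\ t=0\}$ define
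\begin{equation}\label{transition}
\zeta=x\sqrt{1-t^2/x^2},\qquad y=\frac{t\zeta}{v},
\end{equation}
where $v=v(x,t)$ is the solution of
\begin{equation}\label{implicit}
v+t\zeta\log v=\frac{x}{\zeta}-\frac{t}{\zeta^5},\qquad v(x,0)=1.
\end{equation}
The root and the logarithm are the principal branches near $1$. At $t=0$ equation (\ref{implicit}) reads $v=1$, so the implicit function theorem gives a unique holomorphic $v$.

We have $x/\zeta=1+O(t^2)$ and $\log v=O(t)$. Hence $v=1-x^{-5}t+O(t^2)$, and
\begin{equation}\label{jet}
\zeta=x+O(t^2),\qquad y=xt+x^{-4}t^2+O(t^3).
\end{equation}
So $(x,t)\mapsto(\zeta,y)$ is the identity on the annulus and is biholomorphic near it. Taking $Y_0$ and $Y_1$ thin enough and gluing them by this map, we get a complex surface $Y$. It contains $C$, which is given by $y=0$ in $Y_0$ and by $t=0$ in $Y_1$.
\end{s}

\begin{s}\label{field}
\emph{The vector field.} We may assume $1+y\neq0$ on $Y_0$ and $1+xt\neq0$ on $Y_1$. Put
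\begin{align*}
\delta_0&=\frac{y^2}{1+y}\,\partial_y, & \theta_0&=\frac{1+y}{y^2}\,dy &&\text{on } Y_0,\\
\delta_1&=\frac{t^2}{1+xt}\,(t\,\partial_x+x\,\partial_t), & \theta_1&=\frac{1+xt}{t^3}\,dx &&\text{on } Y_1.
\end{align*}
The fields $\delta_i$ are holomorphic, and $\theta_i(\delta_i)=1$ off $C$.
\end{s}

\begin{lemma}\label{agree}
On $(Y_0\cap Y_1)\setminus C$ we have
\begin{equation}\label{theta}
\theta_0=d\Big(-\frac{x}{t\zeta^2}+\frac1{\zeta^6}\Big)+\frac{dt}{t}+\frac{d\zeta}{\zeta}.
\end{equation}
Moreover $\delta_0=\delta_1$ on $Y_0\cap Y_1$.
\end{lemma}
\begin{proof}
By (\ref{transition}) and (\ref{implicit}),
\[
-\frac1y=-\frac{x}{t\zeta^2}+\frac1{\zeta^6}+\log v,\qquad
\frac{dy}{y}=\frac{dt}{t}+\frac{d\zeta}{\zeta}-d\log v.
\]
Since $\theta_0=d(-1/y)+dy/y$, this gives (\ref{theta}).

Let $D=t\,\partial_x+x\,\partial_t$. As $\zeta^2=x^2-t^2$, we have $D\zeta=0$ and $D(-x/t)=\zeta^2/t^2$. So (\ref{theta}) yields
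\[
\theta_0(D)=\frac1{t^2}+\frac xt=\frac{1+xt}{t^2}.
\]
Thus $d\zeta(\delta_1)=0$ and $\theta_0(\delta_1)=1$. The field $\delta_0$ satisfies the same two equations, and $d\zeta,\theta_0$ are independent off $C$. Hence $\delta_0=\delta_1$.
\end{proof}

We write $\delta$ for the resulting vector field on $Y$. The term $t/\zeta^5$ in (\ref{implicit}) is responsible for the next lemma, and the logarithm is responsible for the one after it.

\begin{lemma}\label{order}
No holomorphic function near $C$ vanishes along $C$ to exact order $j$ with $1\leq j\leq4$.
\end{lemma}
\begin{proof}
Suppose $h$ is such a function. Expand it in the two charts:
\[
h=c_0y^j+c_1y^{j+1}+\cdots=b_0t^j+b_1t^{j+1}+\cdots.
\]
Here $c_0,c_1$ are holomorphic on $C_0$, with $c_0\not\equiv 0$, and $b_0,b_1$ are holomorphic on $|x|<2$. On the annulus, (\ref{jet}) gives
\[
b_0=x^jc_0,\qquad b_1=x^{j+1}c_1+j\,x^{j-5}c_0.
\]
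By the first equation, $c_0$ extends to a meromorphic function on $C$ with at most a pole of order $j$ at $p$. By (\ref{gap}) it is a non-zero constant. The second equation becomes
\[
c_1=b_1x^{-j-1}-j\,c_0\,x^{-6}.
\]
As $j+1\leq5$, the function $c_1$ extends to $C$ with a single pole, of order exactly six, at $p$. This contradicts (\ref{gap}).
\end{proof}

\begin{lemma}\label{nonzero}
For small $\epsilon>0$ let $T_\epsilon=\{|x|=3/2,\ |t|=\epsilon\}$. Then
\[
\int_{T_\epsilon}\theta_0\wedge\theta_1=\pm(2\pi i)^2.
\]
\end{lemma}
\begin{proof}
By (\ref{theta}) we have $\theta_0\wedge\theta_1=\Phi\,dt\wedge dx$, where
\[
\Phi=\Big(\frac1{t^3}+\frac{x}{t^2}\Big)
\Big[\partial_t\Big(-\frac{x}{t\zeta^2}\Big)+\partial_t\Big(\frac1{\zeta^6}\Big)+\Big(\frac1t-\frac{t}{\zeta^2}\Big)\Big].
\]
We need the coefficient of $x^{-1}t^{-1}$ in the Laurent expansion of $\Phi$ for $|t|<|x|$. Only terms homogeneous of degree $-2$ in $(x,t)$ can contribute.

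The two terms of the first factor have degrees $-3$ and $-1$. The three terms in the square bracket have degrees $-3$, $-7$ and $-1$. So the only product of degree $-2$ is
\[
\frac{x}{t^2}\Big(\frac1t-\frac{t}{x^2-t^2}\Big)
=\frac{x}{t^3}-\frac1{xt}\Big(1+\frac{t^2}{x^2}+\frac{t^4}{x^4}+\cdots\Big).
\]
The required coefficient is therefore $-1$.
\end{proof}

These lemmas combine as follows.

\begin{proof}[Proof of Theorem \ref{surface}]
(1) The conormal bundle is generated by $y$ over $C_0$ and by $t$ over $|x|<2$. By (\ref{jet}) we have $y=xt$ in this bundle. So $y$ extends to a section whose only zero is a simple zero at $p$.

(2) This follows from \ref{field} and Lemma \ref{agree}.

(3) This is Lemma \ref{order}.

(4) Suppose $\eta$ exists. Put $W=Y'\setminus C$ and $W_i=W\cap Y_i$, and take $\epsilon$ small. The torus $T_\epsilon$ bounds $\{|x|\leq3/2,\ |t|=\epsilon\}$ in $W_1$.

The tori $T_\epsilon$ and $T'_\epsilon=\{|\zeta|=3/2,\ |y|=\epsilon\}$ are both small tubes around the circle $|\zeta|=3/2$ of $C$. So up to orientation they are homologous in $W_0\cap W_1$. Now $T'_\epsilon$ bounds
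\[
\big(C\setminus\{|\zeta|<3/2\}\big)\times\{|y|=\epsilon\}
\]
in $W_0$. Thus $T_\epsilon$ is a boundary in both $W_0$ and $W_1$. Lemma \ref{period} gives $\int_{T_\epsilon}\theta_0\wedge\theta_1=0$, contradicting Lemma \ref{nonzero}.
\end{proof}

\section{Proof of Theorem \ref{main}}
In this section we contract the curve $C$ in the surface of Theorem \ref{surface}.

\begin{s}\label{contract}
Since $C^2<0$, Grauert's criterion \cite{G} gives, after shrinking $Y$, a proper map $\pi\colon Y\rt V$ to a normal surface. It maps $C$ to a point $o$ and is an isomorphism from $Y\setminus C$ to $U$. As $C$ has positive genus, $o$ is a singular point and $\pi$ is its minimal good resolution.

The ring $\Oc$ consists of the germs along $C$ of holomorphic functions on $Y$, and $\n$ consists of those vanishing on $C$. We regard $\delta$ as a vector field in the sense of \ref{forms}.
\end{s}

\begin{s}\label{cited}
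We use three standard results.
\begin{enumerate}[\rm (a)]
\item $R^1\pi_*\Omega^2_Y=0$ \cite{GR}. That is, a class in $H^1(Y',\Omega^2_Y)$, for a neighbourhood $Y'$ of $C$, vanishes on a smaller neighbourhood.
\item Analytic germs with isomorphic completed local rings are isomorphic \cite{Ar}.
\item Suppose the minimal good resolution of a graded normal surface singularity has a single exceptional curve $C$, of positive genus and with conormal bundle $L$. Then the singularity is the cone $\Spec\bigoplus_{n\geq0}H^0(C,L^n)$, and the resolution is the total space of $L^{-1}$ \cite{Pi}.
\end{enumerate}
\end{s}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Proposition \ref{criterion} it is enough to show that $I(\delta)=\n$. Theorem \ref{surface}(4) says that $1\notin I(\delta)$.

Let $h\in\n$. By Theorem \ref{surface}(3) it vanishes along $C$ to order at least five. By Theorem \ref{surface}(2), the form $h\,\theta_0\wedge\theta_1$ is then holomorphic on $Y_0\cap Y_1$ near $C$. Apply \ref{cited}(a) and the Mayer-Vietoris sequence. After shrinking $Y$, we find holomorphic $2$-forms $\sigma_i$ on $Y_i$ with
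\[
h\,\theta_0\wedge\theta_1=\sigma_1-\sigma_0.
\]
Contracting with $\delta$ gives $h\theta_1-h\theta_0=\iota_\delta\sigma_1-\iota_\delta\sigma_0$. So the forms $h\theta_i-\iota_\delta\sigma_i$ agree on the overlap and define $\eta\in\Omega^{[1]}$. Since $\iota_\delta\iota_\delta=0$, we have $\eta(\delta)=h$. Thus $I(\delta)=\n$.

(2) Suppose $A$ is graded. By \ref{cited}(b), (c) and the uniqueness of the minimal resolution, a neighbourhood of $C$ in $Y$ is isomorphic to a neighbourhood of the zero section in $L^{-1}$, where $L=\Oc_C(p)$. A non-zero section of $L$ defines a function on $L^{-1}$ which is linear on the fibres. It vanishes along $C$ to order exactly one. This contradicts Theorem \ref{surface}(3).

(3) Suppose $\omega^m\cong A$ with $m\geq1$. Then $((\Omega^{[2]})^{\otimes m})^{**}$ is free over $\Oc$. A generator is a meromorphic section $\sigma$ of $(\Omega^2_Y)^{\otimes m}$ near $C$, with divisor $-NC$ for some integer $N$. Adjunction gives $K_Y\cdot C=2g-1$. As $C^2=-1$, we get $N=m(2g-1)$.

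The Lie derivative of $\sigma$ along $\delta$ equals $h\sigma$ for some $h\in\Oc$. Near a point of $C_0$, with local coordinate $z$ on $C$, write
\[
\sigma=u\,y^{-N}(dy\wedge dz)^{\otimes m},
\]
where $u$ is a unit. Since $\delta=(y^2+O(y^3))\,\partial_y$, we find
\[
h=(2m-N)\,y+O(y^2).
\]
But $N>2m$, so $h$ vanishes along $C$ to order exactly one. This again contradicts Theorem \ref{surface}(3).
\end{proof}

\section{Structure of $\Gamma_0(A)$ and proof of Theorem \ref{component}}
In this section we carry out the rank count of \cite[Section 11]{P} without assuming that $A$ is Gorenstein. A monotonicity argument takes the place of the case analysis given there. We keep the notation $S_n=S_n(X(\m))$.

\begin{proposition}\label{shape}
Let $A$ be as in \ref{hyp}, and assume that it is not of finite representation type. Then every $S_n$ is indecomposable, and the vertices of $\Gamma_0(A)$ are the modules $S_n\boxtimes\omega^j$ with $n\geq0$ and $j\in\ZZ$.
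\end{proposition}
\begin{proof}
Identify indecomposable reflexive modules which differ by a power of $\omega$. Each class $[M]$ has a well-defined rank. Call two classes adjacent if some representatives are joined by an arrow. By \ref{AR}(b) and (c), the classes adjacent to $[M]$ are those of the indecomposable summands of $X(\m)\boxtimes M$. This module has rank $2\rank M$. So if $a\neq c$ are both adjacent to $b$, then
\begin{equation}\label{mesh}
\rank a+\rank c\leq2\rank b.
\end{equation}
Distances below are measured from $[A]=[S_0]$ in this graph.

Suppose some $S_n$ is decomposable, and take $n\geq1$ minimal. By (\ref{CG}), for $i<n$ the only class at distance $i$ is $[S_i]$, and it has rank $i+1$.

\emph{Claim:} If $b$ is at distance $\ell\geq n$ and $a$ is an adjacent class at distance $\ell-1$, then $\rank b\leq\rank a$.

For $\ell=n$ we have $a=[S_{n-1}]$, and $b$ is the class of a proper summand of $S_n$. So $\rank b\leq n=\rank a$. Now assume the Claim for $\ell$. Let $c$ be at distance $\ell+1$ and adjacent to a class $b$ at distance $\ell$. Choose $a$ adjacent to $b$ at distance $\ell-1$. Then $a\neq c$, and (\ref{mesh}) gives
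\[
\rank c\leq2\rank b-\rank a\leq\rank b.
\]
This proves the Claim.

It follows that every module in $\Gamma_0(A)$ has rank at most $n$. By \ref{BT}, $A$ is of finite representation type, contrary to our assumption. Hence all $S_n$ are indecomposable.

By (\ref{CG}) and \ref{AR}(b), the arrows ending at $S_n\boxtimes\omega^j$ start at $S_{n+1}\boxtimes\omega^j$ and, if $n\geq1$, at $S_{n-1}\boxtimes\omega^{j+1}$. So these modules form a connected set containing $A$. By \ref{AR}(c), the arrows leaving this set also end in it. It is therefore the vertex set of $\Gamma_0(A)$.
\end{proof}

We apply this to our examples.

\begin{proof}[Proof of Theorem \ref{component}]
By Theorem \ref{main}(3) the modules $\omega^j$ are pairwise non-isomorphic, so $A$ is not of finite representation type. By Theorem \ref{main}(1) we have $M_{n,j}\cong S_n\boxtimes\omega^j$. Proposition \ref{shape} shows that these modules are indecomposable and are the vertices of $\Gamma_0(A)$.

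Suppose $M_{n,j}\cong M_{n',j'}$. Comparing ranks gives $n=n'$. Comparing determinants gives $\omega^{(n+1)(j-j')}\cong A$, and hence $j=j'$. The AR-sequences are given by \ref{AR}(a) and (\ref{CG}).
\end{proof}

\section{Proof of Theorem \ref{ci}}
In this section $V$ is a complete intersection. Embed it minimally as
\[
V=\{f_1=\cdots=f_c=0\}\subseteq\CC^{c+2},
\]
with coordinates $z_0,\ldots,z_{c+1}$. We begin by stating the results that we quote.

\begin{s}\label{SW}
If a derivation of the local ring of a normal surface singularity induces a non-nilpotent endomorphism of $\n/\n^2$, then the singularity is graded. This is a theorem of Scheja and Wiebe \cite{SW}.
\end{s}

\begin{s}\label{index}
Let $\delta$ be a vector field with $\delta(\Oc)\subseteq\n$ and with no zeros on $U$. Lift it to $\widetilde\delta=\sum a_i\,\partial/\partial z_i$. After a general linear change of coordinates, $a_0,a_1$ is a system of parameters of $\Oc$. Let $J=(\partial a_i/\partial z_j)$, and choose a matrix $B$ with $\widetilde\delta(f_i)=\sum_jB_{ij}f_j$. Let $\varphi\in\Oc$ be the coefficient of $\lambda^2$ in the power series
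\[
\det(1+\lambda J)/\det(1+\lambda B).
\]
Finally, let $h_i$ be the dimension of the $i$-th homology of the complex of K\"ahler forms
\[
0\rt\Omega^2_{V,o}\xrightarrow{\iota_\delta}\Omega^1_{V,o}\xrightarrow{\iota_\delta}\Oc\rt0.
\]
Then
\begin{equation}\label{GSV}
h_0-h_1+h_2=\frac1{(2\pi i)^2}\int_{T(a_0,a_1)}\varphi\,\frac{dz_0}{a_0}\wedge\frac{dz_1}{a_1}.
\end{equation}
Indeed both sides equal the GSV-index of $\delta$: the left side by \cite{BEG}, and the right side by \cite{LSS}.
\end{s}

\begin{s}\label{Greuel}
The natural map $\gamma\colon\Omega^2_{V,o}\rt\Omega^{[2]}$ has kernel and cokernel of the same finite dimension. This is due to Greuel \cite[Section 1]{Gr}.
\end{s}

\begin{proof}[Proof of Theorem \ref{ci}]
By Corollary \ref{graded} we need only show that $Z(A)\cong X(\m)$ implies that $A$ is graded. Proposition \ref{criterion} gives a vector field $\delta$ with $I(\delta)=\n$. It satisfies the assumptions of \ref{index}. By \ref{SW} it suffices to show that $\delta$ is not nilpotent on $\n/\n^2$. Suppose that it is. We show that the two sides of (\ref{GSV}) differ.

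\emph{Claim 1:} The right side of (\ref{GSV}) is zero.

Let $\mathfrak a$ be the maximal ideal of $\CC\{z\}$ and let $I=(f_1,\ldots,f_c)$. The embedding is minimal, so $\mathfrak a/\mathfrak a^2=\n/\n^2$ and $J(o)$ is nilpotent. Hence $\widetilde\delta$ is nilpotent on $\CC\{z\}/\mathfrak a^r$ for every $r$.

By the Artin-Rees lemma, $I/\mathfrak aI$ is a $\widetilde\delta$-stable subquotient of one of these spaces. The action of $\widetilde\delta$ on it is given by $B(o)$, so $B(o)$ is nilpotent too. Therefore $\varphi(o)=0$, that is, $\varphi\in\n=I(\delta)$. The forms $dz_0/a_0$ and $dz_1/a_1$ are time forms for $\delta$. Claim 1 now follows from Lemma \ref{period} and \ref{cycle}.

\emph{Claim 2:} The left side of (\ref{GSV}) is positive.

The module $\Omega^1_{V,o}$ has projective dimension one, so it has depth one. It is also locally free on $U$. Hence it embeds in $\Omega^{[1]}$. The exact sequence (\ref{koszul}) then shows that the kernel of $\iota_\delta$ on $\Omega^2_{V,o}$ is $\ker\gamma$. It also shows that the first homology is
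\[
\big(\Omega^1_{V,o}\cap\iota_\delta\Omega^{[2]}\big)\big/\iota_\delta\gamma(\Omega^2_{V,o}),
\]
which embeds in $\coker\gamma$. By \ref{Greuel} we get $h_1\leq h_2$. Also $h_0\geq1$, since $\delta(\Oc)\subseteq\n$. This proves Claim 2.

The two claims contradict (\ref{GSV}). So $\delta$ is not nilpotent, and $A$ is graded.
\end{proof}

\end{document}
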